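# Filling a strongly pseudoconvex CR submanifold by one Hartogs extension: A short proof of the theorem of Luk-Yau

Claude

*Autonomous unpublished manuscript*

This note gives a short proof of the boundary regularity theorem announced in [Lu-Ya]. Harvey and Lawson [Ha-La2] deduced that theorem from their general solution of the boundary problem for holomorphic chains [Ha-La1]. A more elementary route attaches a complex collar to the CR manifold and continues it inward by Rothstein's method ([Rot], [Fu], [Si]). Baracco [Ba] takes this route and also treats weakly pseudoconvex boundaries. It requires a local extension theorem for analytic sets, a continuation across a shrinking family of hypersurfaces, and an argument that the successive extensions fit together.

We keep the collar and dispense with these three steps. A counting argument gives one holomorphic map to $\mathbf C^n$ which is large on the outer edge of the collar and small on the inner edge. Hartogs' theorem for functions on a spherical shell then supplies equations for the whole missing part of the variety. No extension theorem for analytic sets and no result of [Ha-La1] is used.

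*Example* ([Ha-La1, Example 9.1], [Lu-Ya]). The immersion $\Phi(u,v)=(u^2-u,\,v,\,u^3-u^2)$ identifies only the pairs $(0,v)$ and $(1,v)$, so it embeds the sphere of radius $2$ in $\mathbf C^3$. The image of the ball is not regular at the boundary, because an interior sheet passes through the boundary point $\Phi(1,\sqrt3)=\Phi(0,\sqrt3)$. Thus it is not enough to fill in the collar. One must also keep the filling away from the boundary, and the domain $D$ below makes this possible.

As usual in this problem, CR manifolds are compact, of class $C^\infty$ and without boundary. They need not be connected. The boundary of $D$ need only be $C^2$.

THEOREM. *Let $D\subset\mathbf C^N$ be a bounded strictly pseudoconvex domain, and let $X\subset\partial D$ be a strongly pseudoconvex CR submanifold of dimension $2n-1$, where $n\ge2$. Then $D$ contains a closed analytic subvariety $V$ of pure dimension $n$, with finitely many singular points, such that $\overline V-V=X$. Near every point of $X$, the set $\overline V$ is a smooth submanifold with boundary $X$.*

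Choose a strictly plurisubharmonic defining function $\rho$ for $D$ on a neighborhood of $\overline D$. Fix a pseudoconvex neighborhood $\Omega=\{\rho<\varepsilon\}$ of $\overline D$. Besides Hartogs' theorem, the construction uses the following textbook facts.

(A) *Lewy's local extension theorem.* Near any point of a smooth strictly pseudoconvex hypersurface in $\mathbf C^n$, $n\ge2$, a smooth CR function extends holomorphically to the pseudoconvex side, smoothly up to the hypersurface. The germ of the extension is unique. See [Le]; the smooth version is contained in [Le-No-Ra, Theorem 1.1].

(B) *Separation.* If $K\subset D$ is compact and $p\in\partial D$, there is $h\in\mathcal O(\Omega)$ with $h(p)=1$ and $|h|<1$ on $K$. Indeed $\rho(p)>\sup_K\rho$, and holomorphic and plurisubharmonic hulls coincide in a pseudoconvex open set [Hö, Theorem 4.3.4]. For convex $D$, the exponential of an affine function will do.

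(C) *Basic properties of analytic sets* ([Ch], [Gu-Ro]). The common zero set of any family of holomorphic functions is analytic, and so is the singular locus of an analytic set. A compact analytic subset of an open set in $\mathbf C^N$ is finite. A proper holomorphic map with finite fibers from an $n$-dimensional complex manifold $Y$ to a domain $\Sigma\subset\mathbf C^n$ is a finite branched covering. For $g\in\mathcal O(Y)$, the elementary symmetric functions of the values of $g$ on the fibers, counted with multiplicity, are holomorphic on $\Sigma$.

The first lemma is the usual construction of the collar; compare [De-Sa, §3].

LEMMA 1. *There is a smooth submanifold $M\subset\mathbf C^N$ with boundary $X$ such that $M-X$ is an $n$-dimensional complex manifold contained in $D$, and $K=\overline M-M$ is a compact subset of $D$.*

*Proof.* For $p\in X$, let $\pi_p$ be the orthogonal projection onto $E_p=T_pX+iT_pX\cong\mathbf C^n$. Near $p$, it exhibits $X$ as the graph of a CR map over a strictly pseudoconvex hypersurface $S_p\subset E_p$. Extend this map by (A), and let $M_p$ be the graph of the extension.

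In local holomorphic coordinates which make $S_p$ strictly convex, complex lines parallel to a complex tangent direction cut the pseudoconvex side near $\pi_p(p)$ in small discs with boundary on $S_p$. On the lift of such a disc to $M_p$, the function $\rho$ is strictly subharmonic with zero boundary values, so it is negative inside. After shrinking, therefore, $M_p$ is closed in a neighborhood $U_p$ of $p$, its boundary is $X\cap U_p$, and $M_p-X\subset D$.

Let $q\in X\cap U_p$. The tangent space $T_qM_p$ is complex and contains $T_qX$, so it equals $E_q$. Hence near $q$ the manifold $M_p$ is a graph over one side of $S_q$. This is the pseudoconvex side, since a diffeomorphism up to the boundary which is holomorphic inside preserves the sign of the Levi form. By uniqueness in (A), $M_p$ and $M_q$ have the same germ at $q$.

Cover $X$ by finitely many open sets $U_p'\Subset U_p$. By the preceding paragraph, the closure of the set where $M_p$ and $M_q$ differ in $U_p'\cap U_q'$ misses $X$. Delete these finitely many closures from $\bigcup U_p'$. In the remaining neighborhood $U$ of $X$, the pieces $M_p\cap U_p'$ form a closed submanifold with boundary $X$. Let $M$ be its intersection with an open neighborhood $U'\Subset U$ of $X$. ∎

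The next lemma is the main point. Since $X$ has real dimension less than $2n$, a generic map to $\mathbf C^n$ has no zero on $X$. We make this quantitative.

LEMMA 2. *For every compact $K\subset D$ there is a holomorphic map $F:\Omega\to\mathbf C^n$ with $|F|<1$ on $K$ and $|F|>3$ on $X$.*

*Proof.* Take functions $3h^l$ with $h$ as in (B) and $l$ large. By compactness of $X$, finitely many of them, say $h_1,\dots,h_m$, satisfy

$$|h_j|\le\tfrac12\ \text{ on }K,\qquad \mu:=\max_j|h_j|\ge2\ \text{ on }X.$$

For a positive integer $k$ and vectors $a_1,\dots,a_m$ in the unit ball of $\mathbf C^n$, put

$$F=\sum_j h_j^k\,a_j\ \text{ on }\Omega,\qquad G=\frac{F}{\mu^k}=\sum_j\Big(\frac{h_j}{\mu}\Big)^k a_j\ \text{ on }X.$$

The functions $h_j/\mu$ are Lipschitz on $X$ and have modulus at most $1$. So $G$ is $Ck$-Lipschitz, with $C>0$ independent of $k$ and of the $a_j$.

Choose the $a_j$ independently and uniformly at random in the unit ball. For fixed $x\in X$ and $t>0$,

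$$\operatorname{Prob}\big(|G(x)|\le t\big)\le t^{2n}.$$

Indeed, $|h_j(x)|=\mu(x)$ for some $j$, and once the other vectors are fixed, the event confines $a_j$ to a ball of radius $t$.

Let $\delta=k^{-2n-1}$. As $X$ is a compact manifold of dimension $2n-1$, it is covered by $O(\delta^{1-2n})$ balls of radius $\delta$ with centers in $X$. The probability that $|G|\le2Ck\delta$ at one or more centers is

$$O\big(\delta^{1-2n}(k\delta)^{2n}\big)=O(1/k).$$

So for each large $k$ we can choose the $a_j$ with $|G|>2Ck\delta$ at every center. The Lipschitz bound then gives $|G|>Ck\delta=Ck^{-2n}$ on all of $X$. Hence

$$|F|>C\,2^kk^{-2n}\ \text{ on }X,\qquad |F|\le m\,2^{-k}\ \text{ on }K,$$

and the lemma follows on taking $k$ large. ∎

*Proof of the Theorem.* Take $M$ and $K$ from Lemma 1 and $F$ from Lemma 2. Put

$$\Sigma=\{w\in\mathbf C^n:1<|w|<3\},\qquad Y=\overline M\cap F^{-1}(\Sigma).$$

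The set $Y$ meets neither $K$ nor $X$, so it is an open subset of the complex manifold $M-X$. Since $\overline M$ is compact, $F:Y\to\Sigma$ is proper. Its fibers are compact analytic sets, hence finite. For $g\in\mathcal O(\Omega)$ define

$$P_g(w,t)=\prod_{z\in Y,\ F(z)=w}\big(t-g(z)\big),$$

where points are counted with multiplicity and an empty product is $1$. By (C), this is a polynomial in $t$ with coefficients holomorphic on $\Sigma$, and its degree does not depend on $g$. Since $n\ge2$, Hartogs' theorem extends the coefficients to the ball $\{|w|<3\}$. Set

$$W=\big\{z\in\overline D:\ |F(z)|<3\ \text{ and }\ P_g\big(F(z),g(z)\big)=0\ \text{ for all }g\in\mathcal O(\Omega)\big\}.$$

This set has two properties.

(i) $W\cap F^{-1}(\Sigma)=Y$. Clearly $Y\subset W$. If $F(z)\in\Sigma$ and $z\notin Y$, take a polynomial $g$ which is $1$ at $z$ and $0$ on the finite fiber of $Y$ over $F(z)$. Then $P_g(F(z),g(z))=1$, so $z\notin W$.

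(ii) $W\cap\partial D=\emptyset$. Suppose that $p\in W\cap\partial D$. Since $Y\subset D$, (i) gives $|F(p)|\le1$. By (B), there is $h\in\mathcal O(\Omega)$ with $h(p)=1$ and $|h|<1$ on the compact set $Y\cap\{|F|=2\}$. As $l\to\infty$, the product formula shows that $P_{h^l}(w,1)\to1$ uniformly on $\{|w|=2\}$. By the maximum principle, the same holds on $\{|w|\le2\}$. But $p\in W$ implies $P_{h^l}(F(p),1)=0$ for every $l$, a contradiction.

Now let

$$V'=W\cup\{z\in M-X:|F(z)|>1\}\subset D.$$

We apply (i) on two open sets which cover $D$. In $D\cap\{|F|<3\}$, the set $V'$ equals $W$, which is analytic by (C). In $D\cap\{|F|>1\}$, it coincides with $M-X$, which is a closed complex submanifold there because $|F|<1$ on $K$. Thus $V'$ is a closed analytic subset of $D$.

The set

$$Q=(W\cup\overline M)\cap\{|F|\le1\}$$

is closed in $\overline D$. It misses $\partial D$, by (ii) and because $|F|>3$ on $\overline M\cap\partial D=X$. So $Q$ is a compact subset of $D$, and outside $Q$ the set $V'$ coincides with the $n$-dimensional manifold $M-X$.

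Let $V$ be the union of the $n$-dimensional irreducible components of $V'$. It too coincides with $M-X$ outside $Q$. Therefore $\overline V-V=X$, and $\overline V$ coincides with $M$ near $X$, which is the asserted boundary regularity. The singular locus of $V$ is a closed analytic subset of $D$ contained in $Q$. It is compact, hence finite. ∎

*Remark.* If $X$ is oriented as the boundary of $M$, then also $d[V]=[X]$ in the sense of currents. Near $X$ this is Stokes' formula on $M$. In $D$ it is Lelong's theorem that integration over a pure-dimensional analytic set defines a closed current [Ch, §14].

*Acknowledgement.* Extending a branched covering by extending its symmetric functions is a classical device, and it underlies Rothstein's local theorem. The use of high powers of holomorphic functions to obtain proper maps to domains in $\mathbf C^n$ comes from Bishop's special analytic polyhedra [Bi]. For this circle of ideas in extension and filling problems, see Rossi [Ros] and Siu [Si]. Covering by small balls and adding probabilities is also a standard technique. What this note contributes is its use in Lemma 2, in place of Bishop's inductive reduction of the number of functions, and the resulting construction of $V$ from a single shell, with boundary regularity coming from (ii).
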